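\documentclass[11pt]{article}

\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{Competitive Online Transportation by Detour Signs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the online transportation problem, cars appear one at a time in a metric space, and each must be sent at once to one of $m$ capacitated garages so that the total distance driven is small. Arndt, Moseley, Pruhs and Uetz, simplifying work of Harada and Itoh, gave a deterministic $(8m-7)$-competitive algorithm. We give a simpler proof of their theorem. In our algorithm, a garage that becomes full posts one permanent sign pointing to a garage that still has room, and cars follow the signs. No car is ever reassigned, even in simulation, and no auxiliary matching is used. The analysis shows that the length of the trail of signs from a garage is a Lipschitz function of that garage, and the competitive ratio then follows in four lines.
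\end{abstract}

\section{Introduction}

We first fix the model.

\paragraph{Online Transportation Problem Definition:}
We are given a metric space $(X,d)$ and a set $G\subseteq X$ of $m$ garages, where garage $a$ has room for $c_a\ge 1$ cars. (Garages that share a location can be merged, so we identify a garage with its location.) Cars $t=1,\dots,k$ appear in this order at points $x_t\in X$, where $k=\sum_{a\in G}c_a$. A garage is \textbf{full} once it holds as many cars as it has room for, and \textbf{unfull} until then. Before seeing the next car, the online algorithm must permanently park car $t$ in an unfull garage $p_t$, paying $d(x_t,p_t)$. The algorithm is $\rho$-competitive if, on every input, it pays in total at most $\rho$ times the cost of the best offline assignment.

\subsection{The Story So Far}

When all capacities are one, the best deterministic competitive ratio is exactly $2m-1$~\cite{KP93,KMV94}. Treating each parking space as its own garage therefore gives the ratio $2k-1$ in general, but $k$ can be arbitrarily larger than $m$. Kalyanasundaram and Pruhs proposed that the capacities should not matter.

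\begin{conjecture}[\cite{KP98}]\label{conj}
The optimal deterministic competitive ratio for online transportation is $2m-1$.
\end{conjecture}

To our knowledge the conjecture is still open. We know of four proofs of an $O(m)$ bound for general metric spaces:
\begin{itemize}
\item Harada and Itoh~\cite{HI25} obtained $8m-5$. They derive preference lists from a recursive decomposition of a minimum spanning tree, reduce to unit capacities, and analyze that case by the hybrid method of Gupta and Lewi~\cite{GL12}.
\item Arndt, Moseley, Pruhs and Uetz~\cite{AMPU26} obtained $8m-7$ by a much shorter argument. They pass to a relaxation in which parked cars may move again. Each car follows its own sequence of tours of the tree, and cars eject one another according to priorities. The final priorities are shown to agree with an optimal bottleneck matching, and the process is then simulated by an algorithm that never moves a parked car.
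\item Seth, Das and Raghvendra~\cite{SDR26} obtained about $6.66m-2.89$ with a variant of the Robust Matching algorithm~\cite{R16}. They maintain an auxiliary matching by augmenting paths, control its cost through dual weights, and bound the cost incurred between consecutive times at which a garage fills.
\item Jeang~\cite{J26} obtained about $5.64(m-1)+1$. This proof keeps the tours, priorities and ejections of~\cite{AMPU26}, and optimizes the distance scales and the initial priorities.
\end{itemize}
We regard the proof in~\cite{AMPU26} as the simplest of these. Like the two later proofs, it keeps a second, revisable assignment of the cars, and it must show that this assignment stays good compared with the optimum.

\subsection{Our Contribution}

We prove the $8m-7$ bound of~\cite{AMPU26} with no second assignment. Our algorithm makes a decision only when a garage fills: it posts a detour sign there, pointing to a garage that is still unfull. A car goes to its nearest garage and follows signs until it finds room.

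The point of never changing a sign is that the cost telescopes. Once all cars are parked, let $h(a)$ be the length of the whole trail of signs starting at garage $a$. A car that enters the trail at $u$ and parks at $p$ covers exactly $h(u)-h(p)$ of it. The sum of $h(p)$ over all cars is the same for \emph{every} feasible assignment, so in this sum we may replace our parking places by the optimal ones. It then suffices to show that nearby garages have similar values of $h$, and this statement mentions no cars, capacities or matchings.

In Section~\ref{sec:signs} we give a greedy rule for placing the signs, and prove that $h(u)-h(v)\le(4m-4)\,d(u,v)$ by counting how often one walk crosses one tree edge. In Section~\ref{sec:trans} we deduce the competitive ratio. Compared with~\cite{AMPU26}, the relaxation and its simulation, the tours, the priorities and ejections, and the lemma on optimal bottleneck matchings are all gone. The only property of the offline solution that we use is that it fills every garage.

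Several ingredients are inherited. Searching a minimum spanning tree at power-of-two scales comes from~\cite{HI25}, and our sign rule is close in spirit to the preference lists there. Following two trails until they merge resembles the hybrid arguments of~\cite{GL12,HI25}. Starting each car at its nearest garage goes back to~\cite{MNP06}. The budget of two crossings per edge per scale, and its summation in Theorem~\ref{thm:lip}, are as in~\cite{AMPU26}. Bounding a matching through a Lipschitz function is the easy direction of Kantorovich--Rubinstein duality. What we add is the use of permanent signs, which makes such a function available, and a rule for the signs that is easy to analyze.

\subsection{Other Related Results}

A minimum spanning tree with lengths rounded to powers of two already appears in the traversal algorithm of Borodin, Linial and Saks for metrical task systems~\cite{BLS92}. Ratios sublinear in $m$ are known for online transportation with randomization~\cite{KPS23}, with extra capacity~\cite{AAP23}, and in spaces of bounded doubling dimension~\cite{DR26}. The proofs below do not rely on any of the results cited in this introduction.

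\section{Detour Signs}\label{sec:signs}

There are no cars in this section. The garages become full one at a time, in an arbitrary order that is revealed online. When a garage $a$ other than the last one fills, we must choose a garage $s(a)$ that is still unfull, and we say that the \textbf{sign} at $a$ points to $s(a)$. Since $s(a)$ fills later than $a$, the \textbf{trail} $a,s(a),s(s(a)),\dots$ never repeats a garage, and it ends at the last garage to fill. Let $h(a)$ be its length. That is, $h$ is zero at the last garage, and elsewhere
\[
h(a)=d(a,s(a))+h(s(a)).
\]
Section~\ref{subsec:alg} gives an algorithm $\mathcal A$ for choosing the signs, and Section~\ref{subsec:analysis} shows that it makes $h$ a $(4m-4)$-Lipschitz function.

\subsection{Algorithm $\mathcal A$ for Placing the Signs}\label{subsec:alg}

Let $T$ be a minimum spanning tree of the complete graph on $G$ with edge lengths $d$, rooted at any garage. The \textbf{level} of an edge $e$ of length $d(e)$ is the integer $\ell(e)=\lceil\log_2 d(e)\rceil$. For distinct garages $a$ and $b$, write $T[a,b]$ for the path in $T$ from $a$ to $b$. The level of a path is the largest level of its edges. A path or walk \textbf{climbs} an edge when it crosses that edge toward the root.

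\paragraph{Algorithm $\mathcal A$ Definition:}
When garage $a$ fills, let $s(a)$ be an unfull garage $b$ for which $T[a,b]$ has the lowest level and, subject to that, climbs the fewest edges. Remaining ties are broken in any fixed way.

\subsection{Analysis of Algorithm $\mathcal A$}\label{subsec:analysis}

For a garage $q$ and an integer $j$, let $D_j(q)$ be the subtree consisting of $q$ and everything reachable from $q$ by moving away from the root along edges of level at most $j$. The following is all that we need to know about algorithm $\mathcal A$.

\begin{observation}\label{obs}
Suppose that $a\in D_j(q)$ is not the last garage of $D_j(q)$ to fill. Then $T[a,s(a)]$ has level at most $j$, and if its level is exactly $j$ then $s(a)\in D_j(q)$.
\end{observation}

\begin{proof}
When $a$ fills, some $b\in D_j(q)$ is unfull. The path $T[a,b]$ has level at most $j$, which gives the first claim, and it climbs no higher than $q$. A path of level $j$ from $a$ can leave $D_j(q)$ only by climbing past $q$, so algorithm $\mathcal A$ strictly prefers $T[a,b]$ to any such path.
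\end{proof}

\begin{lemma}\label{lem:cross}
Let $u$ and $v$ be distinct garages, and let $n=\lceil\log_2 d(u,v)\rceil$. Then
\[
h(u)-h(v)\le\sum_{e\in T:\ \ell(e)\le n}2\,(n-\ell(e)+1)\,d(e).
\]
\end{lemma}

\begin{proof}
We first show that the trails from $u$ and $v$ merge. Let $C$ be the subtree reachable from $u$ along edges of level at most $n$, and let $z$ be the last garage of $C$ to fill. No edge of $T[u,v]$ is longer than $d(u,v)$, since otherwise exchanging it for the edge $uv$ would give a shorter spanning tree. Hence $v\in C$. Also $C=D_n(r)$, where $r$ is the topmost garage of $C$. So by Observation~\ref{obs}, the sign at each garage of $C$ other than $z$ has a path of level at most $n$, and thus points into $C$. Both trails therefore stay in $C$ until they reach $z$. In particular $h(v)\ge h(z)$.

Let $W$ be the walk in $C$ obtained from the trail from $u$ to $z$ by replacing each step $a\to s(a)$ with the path $T[a,s(a)]$. By the triangle inequality,
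\[
h(u)-h(v)\le h(u)-h(z)\le \text{length of }W.
\]
It remains to show that $W$ crosses each edge $e$ of $C$ at most $2(n-\ell(e)+1)$ times.

Let $q$ be the lower endpoint of $e$. Suppose that one of the paths $T[a,s(a)]$ making up $W$ climbs $e$ and has level $j$. Then $\ell(e)\le j\le n$, and $a\in D_j(q)$ while $s(a)\notin D_j(q)$. By Observation~\ref{obs}, $a$ must be the last garage of $D_j(q)$ to fill. Thus $j$ determines $a$, and since a trail never repeats a garage, \emph{$W$ climbs $e$ at most once for each level $j=\ell(e),\dots,n$.}

The crossings of $e$ alternate in direction. If $z$ is not below $e$, then every descent of $e$ is followed by a climb, so there are at most $2(n-\ell(e)+1)$ crossings. If $z$ is below $e$, then $z\in D_n(q)\subseteq C$, so the last garage of $D_n(q)$ to fill is $z$. None of the paths making up $W$ starts at $z$, so there is no climb for level $n$, and there are at most $2(n-\ell(e))+1$ crossings.
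\end{proof}

\begin{theorem}\label{thm:lip}
In whatever order the garages fill, algorithm $\mathcal A$ ensures that $h(u)-h(v)\le(4m-4)\,d(u,v)$ for all garages $u$ and $v$.
\end{theorem}

\begin{proof}
We may assume that $u\ne v$. With $n$ as in Lemma~\ref{lem:cross},
\begin{align}
h(u)-h(v)&\le\sum_{e\in T:\ \ell(e)\le n}2\cdot 2^{\,n-\ell(e)}\,d(e)\label{eq:a1}\\
&\le 4\,d(u,v)\sum_{e\in T}\frac{d(e)}{2^{\ell(e)}}\label{eq:a2}\\
&\le(4m-4)\,d(u,v).\label{eq:a3}
\end{align}
Line~(\ref{eq:a1}) combines Lemma~\ref{lem:cross} with the inequality $i+1\le 2^i$ for integers $i\ge0$. Line~(\ref{eq:a2}) uses $2^n\le 2\,d(u,v)$. Line~(\ref{eq:a3}) holds because each of the $m-1$ terms in the sum is at most one.
\end{proof}

\section{Online Transportation Problem}\label{sec:trans}

We now let the cars determine the order in which the garages fill.

\paragraph{Algorithm $\mathcal B$ Definition:}
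When car $t$ appears, let $u_t$ be a garage nearest to $x_t$, whether full or not. Follow the signs from $u_t$ to the first unfull garage $p_t$, possibly $u_t$ itself, and park the car there. If this fills $p_t$ and some garage is still unfull, post the sign at $p_t$ using algorithm $\mathcal A$.

\begin{theorem}\label{thm:main}
Algorithm $\mathcal B$ is a deterministic $(8m-7)$-competitive algorithm for online transportation, in every metric space and for all capacities.
\end{theorem}

\begin{proof}
When a car appears, some garage is unfull, so every full garage has a sign. The signs form no cycle, so the car does reach an unfull garage. After the last car all garages are full, and $h$ is defined as in Section~\ref{sec:signs}. Let $o_t$ be the garage of car $t$ in an optimal assignment. Then
\begin{align}
\sum_t d(x_t,p_t)&\le\sum_t\bigl(d(x_t,u_t)+h(u_t)-h(p_t)\bigr)\label{eq:b1}\\
&=\sum_t\bigl(d(x_t,u_t)+h(u_t)-h(o_t)\bigr)\label{eq:b2}\\
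&\le\sum_t\bigl(d(x_t,u_t)+(4m-4)\,d(u_t,o_t)\bigr)\label{eq:b3}\\
&\le(8m-7)\sum_t d(x_t,o_t).\label{eq:b4}
\end{align}
Line~(\ref{eq:b1}) is the triangle inequality: signs never change, so the part of the trail from $u_t$ to $p_t$ has length $h(u_t)-h(p_t)$. Line~(\ref{eq:b2}) holds because both assignments put exactly $c_a$ cars in each garage $a$. Line~(\ref{eq:b3}) is Theorem~\ref{thm:lip}. For line~(\ref{eq:b4}), the choice of $u_t$ gives $d(x_t,u_t)\le d(x_t,o_t)$, and hence also $d(u_t,o_t)\le 2\,d(x_t,o_t)$.
\end{proof}

We close with two remarks. First, Theorem~\ref{thm:main} also holds if fewer than $k$ cars appear. For the analysis, append one car at each space that the optimal assignment leaves empty. This does not raise the optimal cost, and it does not lower the cost of algorithm $\mathcal B$.

Second, Jeang's idea of shifting the scales~\cite{J26} applies directly to line~(\ref{eq:a2}). Multiply all distances by $2^\theta$ before running the algorithm, which changes no ratio of costs. For $\theta$ uniform in $[0,1)$, each term $d(e)/2^{\ell(e)}$ has mean $\int_0^1 2^{-y}\,dy=1/(2\ln 2)$. So some fixed $\theta$, depending only on the garage locations, makes the sum at most $(m-1)/(2\ln 2)$. The same proof then gives the deterministic ratio $1+\frac{4}{\ln 2}(m-1)\le 1+5.78(m-1)$. This is below the bound in~\cite{SDR26}, but it does not reach the bound in~\cite{J26} or the one in Conjecture~\ref{conj}.

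\end{document}
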